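\documentclass[10pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Band surgery and lens spaces of equal order]{Band surgery on alternating knots and surgeries between lens spaces of equal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs of lens spaces of the same square-free order that are related by a distance one surgery. The pairs of distinct lens spaces form two infinite families and one sporadic pair, $\pm L(29,8)$. For arbitrary order, the same list classifies the pairs related by $\pm1$ surgery on a null-homologous knot. We also prove that a band surgery between alternating knots of the same square-free determinant changes the crossing number by at most two. Both results come from embedding a pair of Goeritz lattices in $E_8\oplus\Z^k$. As an application, we find all lens spaces of square-free order with a distance one surgery to their mirror image. We also show that infinitely many chiral two-bridge knots of square-free determinant, among them $7_3$, admit chirally cosmetic bandings.
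\end{abstract}

\maketitle

\section{Introduction}

Take a rectangle in $S^3$ that meets a knot $K$ exactly in two opposite sides, and replace those sides by the other two. This is a \emph{band surgery} on $K$. By the Montesinos trick \cite{Montesinos}, it lifts to a \emph{distance one surgery} in the branched double cover $\Sigma(K)$, that is, a Dehn surgery whose slope meets the meridian once. The basic problem is to decide which pairs of knots, and which pairs of branched covers, are related in this way. For two-bridge knots, which are the knots most often met in DNA recombination, the covers are lens spaces.

Greene determined the lens spaces at distance one from $S^3$ \cite{Greene:Realization}. Later work treats the lens spaces $L(n,1)$ \cite{LMV,WuYang} and, in part, $L(n,2)$ \cite{Wang}. Moore and Vazquez \cite{MV} took up the case of knots with equal determinant, where the order of the homology gives no information. They proved that a band surgery between quasi-alternating knots of the same square-free determinant changes the signature by $0$ or $\pm8$.

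For lens spaces we replace their obstruction by a classification. Here $L(p,q)$ is $p/q$ surgery on the unknot, and $\cong$ means orientation-preserving homeomorphism.

\begin{theorem}\label{thm:main}
Let $Y\not\cong Y'$ be lens spaces whose first homology has the same square-free order $p$. Then $Y$ and $Y'$ are related by a distance one surgery if and only if $\{Y,Y'\}$ is one of the following, where $x,y\in\Z$:
\begin{enumerate}
\item $\{L(p,2x),\,L(p,2y)\}$, with $xy=1\pm 2p$ and $p$ odd;
\item $\{L(p,3x),\,L(p,3y)\}$, with $xy=1\pm p$ and $xy\equiv 2\pmod 3$;
\item $\{L(29,8),\,-L(29,8)\}$.
\end{enumerate}
For arbitrary $p$, these are exactly the pairs of distinct lens spaces related by $\pm1$ surgery on a null-homologous knot.
\end{theorem}

The case $Y\cong Y'$ is already understood. It is realized by the unknot, and by no other null-homologous knot \cite{Gainullin}; see \cite{Lee} for arbitrary knots.

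The first half of the proof applies to all alternating knots. Color a reduced alternating diagram of $K$ in checkerboard fashion, so that every crossing has one fixed type with respect to the black regions. Let $b(K)$ and $w(K)$ be the numbers of black and white regions. The crossing number of $K$ is $b(K)+w(K)-2$ \cite{Murasugi}.

\begin{theorem}\label{thm:alt}
Let $K$ and $K'$ be alternating knots of the same square-free determinant that are related by a band surgery. Then either their reduced alternating diagrams are mutants or, after possibly exchanging $K$ and $K'$,
\[
1\le b(K')-b(K)\le 3\qquad\text{and}\qquad 1\le w(K)-w(K')\le 3 .
\]
In particular, the crossing numbers of $K$ and $K'$ differ by at most two.
\end{theorem}

The bound on crossing numbers is attained by Zekovi\'c's banding between $7_1$ and the mirror of $5_2$ \cite{Zekovic}. The square-free hypothesis cannot be dropped: Livingston \cite{Livingston} gives a banding between two-bridge knots of determinant $25$ with $8$ and $11$ crossings.

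Both proofs start from the observation that the surgery knot has genus at most one. Following Greene \cite{Greene:Realization,Greene:Mutation}, we close up the trace of the surgery with definite four-manifolds whose intersection forms compute the Heegaard Floer $d$-invariants. An alternating link supplies such manifolds of both signs, and we use both. With one sign, Donaldson's theorem applies. With the other, the closed manifold contains a torus of square one, and Scaduto's refinement \cite{Scaduto} of an inequality of Fr\o yshov \cite{Froyshov} identifies the complementary lattice as $E_8\oplus\Z^k$. Comparing the two lattices proves Theorem \ref{thm:alt}. For lens spaces, we go on to show that the basis vectors of $\Z^k$ are crossings shared by the two diagrams. At most seven other crossings remain in each diagram, and these can be classified.

\textbf{Applications to chirally cosmetic banding.}
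A banding is \emph{chirally cosmetic} if it takes a knot to its mirror image \cite{IJ}. Moore and Vazquez showed that among the nontrivial knots $T(2,m)$ with $m$ square-free, only $T(2,5)$ has one; see \cite{Livingston,WuYang} for other $m$. By Theorem \ref{thm:alt}, any alternating knot of square-free determinant with such a banding has $|b(K)-w(K)|\le3$. For lens spaces we obtain a complete answer.

\begin{corollary}\label{cor:chirallens}
Let $p$ be square-free. There is a distance one surgery from $L(p,q)$ to $-L(p,q)$ if and only if $q^2\equiv-1\pmod p$, or $L(p,q)$ is one of
\[
L(p,2x)\ \text{ with }2p=x^2+1,\qquad L(p,3x)\ \text{ with }p=x^2+1\text{ and }3\nmid x,\qquad \pm L(29,8).
\]
\end{corollary}

Write $S(p,q)$ for the two-bridge knot with branched double cover $L(p,q)$.

\begin{corollary}\label{cor:bands}
If $p$ is odd and $xy=1\pm2p$, then $S(p,2x)$ and $S(p,2y)$ are related by a band surgery. In particular, for every odd $x\ge3$, the chiral knot $S(\tfrac12(x^2+1),2x)$ admits a chirally cosmetic banding. The number of chiral two-bridge knots of square-free determinant at most $N$ that admit such a banding has order of magnitude $\sqrt N$.
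\end{corollary}

The values $x=3,5,7$ give $5_1$, $7_3$ and $8_8$. The first is Zekovi\'c's example, and the third was found by computer in \cite{MV}. The second did not appear in that search, and like $5_1$ it has non-square determinant. We do not decide whether the pairs that occur only in (2) or (3) of Theorem \ref{thm:main} come from band surgeries; see Question \ref{q}.

\textbf{Organization.}
Section \ref{sec:prelim} collects background. Section \ref{sec:hf} constructs the lattice embedding and proves Theorem \ref{thm:alt}. Theorem \ref{thm:main} is proved in section \ref{sec:lens}, and the corollaries in section \ref{sec:band}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Homological preliminaries}
For odd $p$ the following is contained in \cite{MV}.

\begin{lemma}\label{lem:null}
Suppose that $Y'$ is obtained by a distance one surgery on $\kappa\subset Y$, and that $|H_1(Y)|=|H_1(Y')|=p$ is square-free. Then $\kappa$ is null-homologous and the surgery coefficient is $\pm1$.
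\end{lemma}

\begin{proof}
Let $M$ be the exterior of $\kappa$ and $\lambda$ its rational longitude. Let $t$ be the order of the torsion subgroup of $H_1(M)$, and $s$ the order of $\lambda$ in that subgroup. For a slope $\eta\ne\lambda$ we have $|H_1(M(\eta))|=st\,\Delta(\eta,\lambda)$ \cite[Lemma 3.2]{Watson}. So the two filling slopes are at the same distance from $\lambda$. That distance divides the distance between them, and hence equals one. Thus $p=st$. Since $s$ divides $t$, we get $s=1$, and $\lambda$ is a null-homologous longitude of $\kappa$.
\end{proof}

\subsection{Alternating links and graph lattices}\label{sec:graphs}
Let $G$ be a connected loopless graph with $\eps(G)$ edges. The lattice $\Lambda(G)$ consists of the integer-valued functions on the vertices, modulo constants, with norm
\[
|f|^2=\sum_{\text{edges }uv}(f(u)-f(v))^2 .
\]
We identify a vertex with its indicator function. The vertices generate $\Lambda(G)$ and sum to zero. For $u\ne v$, the number of edges joining $u$ and $v$ is $-\ip uv$, and $\sum_v|v|^2=2\eps(G)$. The determinant of $\Lambda(G)$ is the number of spanning trees.

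\begin{lemma}\label{lem:D4}
If $G$ has no bridges, then $\Lambda(G)$ contains no vector of norm one and no copy of $D_4$.
\end{lemma}

\begin{proof}
The coboundary embeds $\Lambda(G)$ in the cubic lattice on the edges, and a nonzero multiple of an edge lies in the image only if that edge is a bridge. Any copy of $D_4$ in a cubic lattice contains two vectors $e+e'$ and $e-e'$ with $e,e'$ basis vectors, and so contains $2e$.
\end{proof}

A covector $\xi\in\Lambda(G)^*$ is \emph{characteristic} if $\xi(f)\equiv|f|^2\pmod2$ for all $f$. It is \emph{short} if in addition it has least norm in $\xi+2\Lambda(G)$.

Now let $G$ be a connected plane graph without loops or bridges. It is the Tait graph of a reduced alternating diagram, with a vertex in each black region. Let $Y(G)$ be the branched double cover. We fix the crossing convention so that $p$ parallel edges give $L(p,1)$. The planar dual satisfies $Y(G^*)=-Y(G)$ and $\rk\Lambda(G)+\rk\Lambda(G^*)=\eps(G)$.

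\begin{theorem}\label{thm:sharp}
Let $G$ and $G'$ be as above.
\begin{enumerate}
\item \textup{(Ozsv\'ath--Szab\'o \cite[Section 3]{OS:Branched})} The manifold $Y(G)$ is an L-space. It bounds a four-manifold $P(G)$, made of a $0$-handle and $2$-handles, with intersection form $\Lambda(G)$. The $\spinc$ structures $\mft$ on $Y(G)$ correspond to the classes of characteristic covectors modulo $2\Lambda(G)$, and
\[
4d(Y(G),\mft)=|\xi|^2-\rk\Lambda(G)
\]
for any short $\xi$ in the class of $\mft$.
\item \textup{(Greene \cite{Greene:Mutation})} Suppose that some affine bijection $\spinc(Y(G))\to\spinc(Y(G'))$ preserves $d$. Then the two diagrams are mutants, $\Lambda(G)\cong\Lambda(G')$, and $Y(G)\cong Y(G')$.
\end{enumerate}
\end{theorem}

A \emph{fan} consists of a path, the \emph{rim}, and one more vertex $o$ joined to the rim by edges called \emph{spokes}. Parallel spokes are allowed, and bridges are not. The rim vertex of a spoke is its \emph{foot}. Every lens space $L(p,q)$ with $p>q>0$ is $Y(G)$ for a fan $G$, whose rim vertices have the degrees $a_i\ge2$ given by $p/q=a_1-1/(a_2-\cdots)$. Fans are outerplanar, so they have no $K_{2,3}$ minor.

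We also use plane graphs with signed edges, viewed as electrical networks in which an edge has conductance $\pm1$. A rational tangle is then a two-terminal network, and is determined by its conductance. One such network of conductance $p/q$, taken alone, gives the cover $L(p,q)$. Three of them in parallel, of conductances $r_1,r_2,r_3$, give a Montesinos link, whose cover we denote by $M(r_1,r_2,r_3)$. This manifold is unchanged if we permute the $r_i$ or move an integer from one to another. Passing to the other checkerboard graph shows that three networks of resistances $r_1,r_2,r_3$, joined in a cycle, give $M(-r_1,-r_2,-r_3)$.

\subsection{Tori of square one and the lattice $E_8$}

\begin{theorem}[Scaduto \cite{Scaduto}]\label{thm:scaduto}
Let $X$ be a closed, simply connected, smooth four-manifold with $b_2^+(X)=1$, containing a smoothly embedded torus $T$ with $T\cdot T=1$. Then the orthogonal complement of $[T]$ in $H_2(X)$, with its sign reversed, is isometric to $\Z^k$ or to $E_8\oplus\Z^k$ for some $k\geq0$.
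\end{theorem}

This is the closed form of \cite[Theorem 1.1]{Scaduto}. That theorem is stated for definite fillings of $+1$ surgery on a genus one knot. Its proof caps off with the trace and applies the inequality for closed manifolds in \cite[Section 2]{Scaduto}, which gives the statement above.

A \emph{root} is a vector of norm two. The root sublattices of $E_8$ of rank at most three are determined up to automorphism by their types. The types $0$, $A_1$, $2A_1$, $A_2$, $3A_1$, $A_3$ have orthogonal complements $E_8$, $E_7$, $D_6$, $E_6$, $D_4\oplus A_1$, $D_5$. Each of these contains $D_4$. The only remaining type is $A_2\oplus A_1$.

\section{Heegaard Floer invariants and the proof of Theorem \ref{thm:alt}}\label{sec:hf}

\subsection{The genus of the surgery knot}
The next proof is the mapping cone argument of \cite{MV}, run in an arbitrary $\spinc$ structure. Coefficients are in $\Z/2$.

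\begin{lemma}\label{lem:genus}
If $\kappa$ is a null-homologous knot in an L-space $Y$ and $Y_{+1}(\kappa)$ is an L-space, then $\kappa$ has genus at most one.
\end{lemma}

\begin{proof}
We use the mapping cone formula \cite{OS:Rational,Gainullin}. By the exact triangle, all positive integral surgeries on $\kappa$ are L-spaces. Hence each $A^+_{\mft,s}$ has the homology of a single tower. On it, $v$ and $h$ act as $U^{V_{\mft,s}}$ and $U^{V_{\mft,s}+s}$, where $V_{\mft,s}$ is non-increasing in $s$.

Suppose the genus is $g\ge1$. Then $\widehat{HFK}(\kappa,\mft,g)\ne0$ for some $\mft$ \cite{Ni}. This group is the homology of the kernel of the surjection $v\colon A^+_{\mft,g-1}\to B^+_\mft$, so $V_{\mft,g-1}>0$. Therefore $\widehat v$ and $\widehat h$ both vanish on $H_*(\widehat A_{\mft,s})\cong\Z/2$ for $0\le s\le g-1$. For $+1$ surgery these $g$ groups contribute to a single $\spinc$ structure, in which $\widehat{HF}$ has rank one. So $g=1$.
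\end{proof}

\subsection{The lattice embedding}\label{sec:embedding}
Let $Y\not\cong Y'$ be branched double covers of non-split alternating links, with $Y'=Y_{+1}(\kappa)$ for a null-homologous knot $\kappa$. Choose connected plane graphs $H_1,H_2$, without loops or bridges, so that
\[
Y=-Y(H_1),\qquad Y'=Y(H_2),
\]
and put $F_i=\Lambda(H_i)$. For $v\in E_8\oplus\Z^k$, write $\bar v$ for its component in $E_8$.

\begin{proposition}\label{prop:embed}
For some $k$, the lattices $F_1$ and $F_2$ embed in $E_8\oplus\Z^k$, each as the orthogonal complement of the other. Let $U_i$ be the projection of $F_i$ to $E_8$. For $i=1,2$ the following hold.
\begin{enumerate}
\item Every short covector of $F_i$ is the restriction of a characteristic vector of $E_8\oplus\Z^k$ of norm at most $k+8$.
\item The complement $U_i^\perp\subset E_8$ contains no $D_4$. So if $U_i$ is generated by roots, then either $\rk U_i\ge4$ or $U_i\cong A_2\oplus A_1$.
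\item $k+5\le\eps(H_i)\le k+7$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W\colon Y\to Y'$ be the trace of the surgery. By Lemma \ref{lem:genus} it contains a torus $T$ of square one. Form
\[
X=(-P(H_1))\cup W\cup(-P(H_2)).
\]
This manifold is simply connected and has $b_2^+=1$. Let $\Lambda$ be the complement of $[T]$, with its sign reversed. It contains $F_1\oplus F_2$ with finite index. The complement of either $P(H_i)$ in $X$ is simply connected, so $H_2(X,P(H_i))$ is torsion-free. Thus $F_1$ and $F_2$ are primitive, and each is the complement of the other in $\Lambda$.

Let $\xi$ be a short covector of $F_1$. Since $\Lambda\to F_1^*$ is onto, $\xi$ is the restriction of a characteristic vector $c\in\Lambda$. Add an element of $2F_2$ to make the restriction to $F_2$ short as well. Then $c+[T]$ defines a $\spinc$ structure on $X$, with $c_1^2=1$ on $W$. Let $\mft,\mft'$ be its restrictions to $Y,Y'$. By Theorem \ref{thm:sharp}(1) and the inequality for definite cobordisms \cite[Theorem 9.6]{OS:Absolutely},
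\begin{equation}\label{eq:norm}
|c|^2-\rk\Lambda=4\bigl(d(Y',\mft')-d(Y,\mft)\bigr)\le0 .
\end{equation}
The same holds if we start from $F_2$. If $\Lambda$ were diagonal, the left side could not be negative. The affine bijection $\mft\mapsto\mft'$ would then preserve $d$, and Theorem \ref{thm:sharp}(2) would give $Y\cong Y'$. So $\Lambda=E_8\oplus\Z^k$ by Theorem \ref{thm:scaduto}, and \eqref{eq:norm} is (1).

Since $U_i^\perp\subset F_{3-i}$, statement (2) follows from Lemma \ref{lem:D4}.

For the upper bound in (3), apply Donaldson's theorem \cite{Donaldson} to the positive definite manifold $P(H_1^*)\cup W\cup P(H_2^*)$. As before, $\Lambda(H_1^*)$ and $\Lambda(H_2^*)$ are orthogonal complements in $[T]^\perp$, which is now a cubic lattice $\Z^l$. Neither contains a unit vector. So each coordinate is nonzero on some vertex of $H_1^*$, and hence on at least two, since the vertices sum to zero. This gives $\eps(H_1)\ge l$.

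If equality held, each coordinate would be $1$ on one vertex, $-1$ on another, and $0$ on the rest. The embedding would be the coboundary embedding of $\Lambda(H_1^*)$, whose complement is the lattice of flows on $H_1^*$, namely $\Lambda(H_1)$. Then $\Lambda(H_2^*)\cong\Lambda(H_1)$, and Theorem \ref{thm:sharp} would give $-Y'\cong-Y$. Hence $\eps(H_1)\ge l+1$, and likewise $\eps(H_2)\ge l+1$. Adding the four ranks gives $\eps(H_1)+\eps(H_2)=l+k+8$. So $\eps(H_i)\le k+7$.

For the lower bound, the same reasoning shows that each coordinate of $\Z^k$ contributes at least $2$ to $\sum|v|^2$, the sum being over the vertices of $H_i$. If $\eps(H_i)\le k+4$, then $\sum|\bar v|^2\le8$. The nonzero $\bar v$ sum to zero, so if there are any, their norms are $(2,2)$, $(4,4)$, $(2,2,2)$, $(2,2,4)$ or $(2,2,2,2)$. A vector of norm four in $E_8$ is a sum of two orthogonal roots, and four roots that sum to zero and have rank three span $A_3$. So $U_i$ lies in $A_3$ or in a root lattice of rank at most two. This contradicts (2).
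\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
If $\Sigma(K)\cong\Sigma(K')$, the diagrams are mutants by Theorem \ref{thm:sharp}(2). Otherwise, by Lemma \ref{lem:null} and after possibly exchanging the knots, we may take $Y=\Sigma(K)$ and $Y'=\Sigma(K')$ above. The black graphs of $K$ and $K'$ are $H_1^*$ and $H_2$. Therefore
\[
b(K')-b(K)=\rk F_2-\bigl(\eps(H_1)-\rk F_1\bigr)=k+8-\eps(H_1).
\]
Similarly $w(K)-w(K')=k+8-\eps(H_2)$. Now apply Proposition \ref{prop:embed}(3).
\end{proof}

\section{Lens spaces and the proof of Theorem \ref{thm:main}}\label{sec:lens}

In sections \ref{sec:edges}--\ref{sec:classify} we keep the notation of section \ref{sec:embedding}, and assume that $Y$ and $Y'$ are lens spaces and that $H_1$ and $H_2$ are fans.

\subsection{The basis vectors of $\Z^k$ are edges}\label{sec:edges}
For a basis vector $e$ of $\Z^k$, write $e(v)=\ip ev$. Call $H_i$ \emph{standard} if
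\begin{enumerate}
\item[(S1)] each $e$ takes the value $1$ on one vertex of $H_i$, $-1$ on another, and $0$ on the rest;
\item[(S2)] $\ip{\bar u}{\bar v}\le0$ for all distinct vertices $u,v$ of $H_i$.
\end{enumerate}
We will show that both graphs are standard. Call a vertex \emph{active} if $\bar v\ne0$. By Proposition \ref{prop:embed}(3), the vertices of $H_i$ satisfy, for each $e$,
\begin{equation}\label{eq:budget}
\sum_v|\bar v|^2+\sum_v e(v)^2\le16,\qquad\text{and also}\qquad\sum_v|\bar v|^2\le14 .
\end{equation}

Our main tool uses the short covectors that come from orientations, as in \cite{Greene:Mutation}. Choose any ordering $v_1,v_2,\dots$ of the vertices of $H_i$. Let $\xi(f)$ be the sum of $f(v_b)-f(v_a)$ over all edges $v_av_b$ with $a<b$. Then $\xi$ is characteristic, and it is short because $|\xi(f)|\le|f|^2$. Let $c_0$ be any characteristic vector of norm at most $k+8$ that restricts to $\xi$. For $f=v_1+\dots+v_h$ we have $\xi(f)=-|f|^2$, so $c_h=c_0+2f$ has the same norm as $c_0$.

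Write $\bar c_h=2x_h$, and let $R\subset E_8$ consist of $0$ and the roots. Every coordinate $e(c_h)$ is odd, so the bound on the norm gives
\begin{equation}\label{eq:walk}
x_h=x_0+\bar v_1+\dots+\bar v_h\in R,\qquad |e(c_h)|\le3,\qquad x_h=0\ \text{ if some }e(c_h)=\pm3 .
\end{equation}
When we specify an ordering, the vertices not mentioned come last.

\begin{lemma}\label{lem:bad}
Suppose that $H_i$ is not standard. Then $\rk U_i\le4$, and there is a basis vector $e$ such that the equations
\begin{equation}\label{eq:z}
e(v)=\ip z{\bar v}\qquad\text{for all vertices $v$ of $H_i$}
\end{equation}
have a solution $z\in E_8\otimes\Q$, but no solution that is a root.
\end{lemma}

\begin{proof}
\emph{Case 1: {\rm(S1)} fails for some $e$.} Let $V_+$ and $V_-$ be the sets of vertices on which $e$ is positive and negative, and let $V=V_+\cup V_-$. Put $t=\sum_{v\in V_+}e(v)$, so that $t\ge2$. Split the other vertices arbitrarily into sets $Z$ and $Z'$, and use the ordering $V_+,Z,V_-,Z'$. The value $e(c_h)$ is constant while we pass through $Z$, constant while we pass through $Z'$, and these two values differ by $2t$. Hence $t\le3$ and one of the values is $\pm3$. By \eqref{eq:walk}, $x_h$ vanishes throughout one of the two stretches, endpoints included. It follows that $U_i$ is generated by the $x_h$, hence by roots. Since the splitting was arbitrary, at most one active vertex lies outside $V$.

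Suppose that $t=3$. Then $x_h$ vanishes on both stretches. So all active vertices lie in $V$, and the $\bar v$ sum to zero over each of $V_+$ and $V_-$. Since $\rk U_i\ge3$ and $|V_\pm|\le3$, there are at least five active vertices. By \eqref{eq:budget} there are exactly five, each $\bar v$ is a root, and $e=\pm1$ on $V$. Thus $U_i=A_2\oplus A_1$. After possibly negating $e$, we have $V_+=\{a,b,c\}$ with $\bar a,\bar b,\bar c$ roots of $A_2$, and some $d\in V_-$ has $\bar d$ a root of $A_1$. Use the ordering $a,b,d,c$. If $e(c_0)=-3$, then $\bar a+\bar b+\bar d\in R$. If $e(c_0)=-1$, then $x_2=x_4=0$, so $\bar d+\bar c=0$. Both are false. Hence $t=2$, and $|V|\le4$.

Let $V'$ be the union of $V$ and the active vertices. Then $|V'|\le5$, so $\rk U_i\le4$. We claim that the only linear relation among the $\bar v$, $v\in V'$, is that they sum to zero. If not, then $|V'|=5$ and $U_i=A_2\oplus A_1$. Write $V_+=\{a,b\}$ and $V_-=\{c,d\}$, and let $g$ be the active vertex outside $V$. In the ordering $a,b,c,d,g$ we must have $x_2=0$. Exchanging $a$ with $b$ and $c$ with $d$ as well, we find that
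\[
\bar a,\ \bar b,\ \bar a+\bar b,\ \bar c,\ \bar d,\ \bar c+\bar d\ \in R .
\]
So, after possibly negating $e$, the vectors $\bar a,\bar b$ span $A_1$ and $\bar c,\bar d$ span $A_2$. The ordering $a,b,c,g,d$ shows that $\bar a+\bar b+\bar c$ or $\bar a+\bar b+\bar d$ lies in $R$, so $\bar a+\bar b=0$. The ordering $a,g,b,c,d$ shows that $\bar b+\bar c+\bar d$ or $\bar a+\bar c+\bar d$ lies in $R$, so $\bar a$ or $\bar b$ is zero. Then both are zero, a contradiction. This proves the claim, and so \eqref{eq:z} has a rational solution.

Suppose that a solution $z$ is a root. Put $s_\pm=\sum_{v\in V_\pm}\bar v$. The ordering $V_+,V_-$ shows that $s_\pm\in R$. Since $\ip z{s_\pm}=\pm2$, we get $s_\pm=\pm z$. So no active vertex lies outside $V$. Hence $V_+=\{a,b\}$, $V_-=\{c,d\}$ and $U_i=A_2\oplus A_1$. By the ordering $a,b,c,d$, either $\bar a,\bar d$ or $\bar b,\bar c$ are roots. These two roots and $z$ generate $U_i$, and neither is orthogonal to $z$. So $U_i$ is irreducible, a contradiction.

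\emph{Case 2: {\rm(S1)} holds, but $\ip{\bar u}{\bar v}>0$ for some $u\ne v$.} Suppose that $r$ edges join $u$ and $v$. After changing signs, there are at least $r+1$ basis vectors $e$ with $e(u)=1$ and $e(v)=-1$. Let $w_1,w_2,\dots$ be any ordering of the other active vertices. We claim that $\bar u$ and $\bar v$ are roots, and that
\begin{equation}\label{eq:chains}
\bar u+\bar w_1+\dots+\bar w_h\in R\ \text{ for all }h,\qquad\text{or}\qquad \bar v+\bar w_1+\dots+\bar w_h\in R\ \text{ for all }h .
\end{equation}
Use the ordering $u,v,w_1,w_2,\dots$ and consider $e(c_0)$ for these basis vectors. The value $3$ is excluded by \eqref{eq:walk}. The value $-3$ would give $x_0=x_2=0$ and so $\bar u+\bar v=0$. If the value $1$ occurs, then $x_1=0$ and the claim follows. Otherwise all the values are $-1$. Change $r$ of them to $1$. The resulting vector has the same norm, and is a valid $c_0$ for the ordering $v,u,w_1,w_2,\dots$. One of its values is still $-1$, so $x_1=0$ for this ordering, and the claim again follows. In particular $U_i$ is generated by roots, and $\bar u-\bar v\in R$.

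Call an active vertex $w\ne u,v$ \emph{$u$-good} if $\bar u+\bar w\in R$, and define \emph{$v$-good} likewise. By (S1), two vertices whose projections have negative inner product are adjacent. So a $u$-good vertex is adjacent to $u$, and a $v$-good vertex is adjacent to $v$. By \eqref{eq:chains}, every $w$ is good for $u$ or for $v$. Call $w$ \emph{exceptional} if it is good for only one of them. Since $H_i$ has no $K_{2,3}$ minor, at most two vertices are good for both.

If $w$ is not $u$-good, then the second alternative of \eqref{eq:chains} holds for every ordering that starts with $w$. The next-to-last partial sum is $-(\bar u+\bar w')$, where $w'$ comes last, so every other $w'$ is $u$-good. Thus there is at most one exceptional vertex of each kind.

Suppose that $w$ is not $u$-good and $w'$ is not $v$-good. Then $\bar v+\bar w$ is a root, since $\bar w=-\bar v$ would be $u$-good. Also $\bar v+\bar w+\bar w'\in R$, whereas $|\bar v+\bar w'|^2\ge4$. Expanding the norms gives $\ip{\bar w}{\bar w'}<0$. So $u,w',w,v$ is a path in $H_i$, and at most one vertex is good for both. In every case there are at most five active vertices, and $\rk U_i\le4$.

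We next check that there are exactly $\rk U_i+1$ active vertices, and that one is exceptional. This is now clear if the rank is four. Otherwise $U_i=A_2\oplus A_1$, with $\bar u,\bar v$ in the same summand. Any $\bar w$ outside that summand has the form $\rho-\bar u$ or $\rho-\bar v$, with $\rho$ a root of the other summand, and has norm four. By \eqref{eq:budget} there are at most two such vertices. Their roots $\rho$ span the other summand and sum to zero. As there is at most one exceptional vertex of each kind, their projections are $\rho-\bar u$ and $-\rho-\bar v$. Together with $\bar u$ and $\bar v$ these sum to zero, so there is no fifth active vertex. The rank is three, so $\bar u\ne\bar v$ and both vertices are exceptional.

It follows that \eqref{eq:z} has a rational solution for any $e$ with $e(u)=1$ and $e(v)=-1$. If a solution $z$ were a root, then $\ip z{\bar u-\bar v}=2$ would force $z=\bar u-\bar v$. But an exceptional vertex $w$ has $\ip{\bar u-\bar v}{\bar w}\ne0=e(w)$.
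\end{proof}

\begin{proposition}\label{prop:standard}
Both $H_1$ and $H_2$ are standard.
\end{proposition}

\begin{proof}
Suppose that $H_1$ is not, and take $e$ and $z$ from Lemma \ref{lem:bad}. A multiple of $z-e$ lies in $F_2$. So $F'=F_2\cap(E_8\oplus\Z e)$ has rank $9-\rk U_1\ge5$. Since $F_2$ is primitive and $e\notin F_2$, the lattice $F'$ projects injectively to $E_8$. Hence $\rk U_2\ge5$, and $H_2$ is standard by Lemma \ref{lem:bad}.

By (S1), $F'$ is the lattice of a graph obtained from $H_2$ by identifying vertices. This graph has at least six vertices, all with nonzero projection to $E_8$. By (S2) and \eqref{eq:budget}, the projections have total norm at most $14$. So at most one of them is not a root. The coordinate $e$ is nonzero on $F'$, and so takes the values $1$ and $-1$ on two of these vertices. One of the two is therefore a vector $\rho\pm e\in F_2$ with $\rho$ a root. Then $\mp\rho$ solves \eqref{eq:z}, a contradiction.
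\end{proof}

Consequently the edges of $H_i$ split into two subgraphs $N_i$ and $\Gamma_i$. The edges of $\Gamma_i$ are indexed by the basis vectors $e$, with $e$ joining the two vertices on which it is nonzero. The graph $N_i$ has $-\ip{\bar u}{\bar v}$ edges between $u$ and $v$. It has at most seven edges, and its degrees $|\bar v|^2$ are all even.

\subsection{Even graphs in $E_8$}
Let $S$ be a set of basis vectors of $\Z^k$. Form $N_1(S)$ from $H_1$ by contracting the edges of $\Gamma_1$ in $S$ and deleting the other edges of $\Gamma_1$. Form $N_2(S)$ from $H_2$ by deleting the edges of $\Gamma_2$ in $S$ and contracting the others. In both cases discard loops and isolated vertices. We call these graphs \emph{states}.

The lattice of $N_1(S)$ is the projection to $E_8$ of the vectors in $F_1$ whose coordinates in $S$ vanish. The same holds for $N_2(S)$, with $F_2$ and the complement of $S$. Since $F_2=F_1^\perp$, these two lattices span orthogonal complements in $E_8\otimes\Q$. A disconnected state has the lattice of a one-point union of its components, and we do not distinguish the two.

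Write $C_a$ for a cycle of length $a$, and $\theta_{bc}$ for two vertices joined by four paths of lengths $1,1,b,c$. Juxtaposition denotes one-point union, and $\beta$ denotes the first Betti number of a graph.

\begin{lemma}\label{lem:table}
For every $S$, the unordered pair $\{N_1(S),N_2(S)\}$ is a column of the table
\[
\begin{array}{ccc|ccc|ccc}
C_5&C_6&C_7&C_2C_4&C_2C_5&\theta_{14}&C_3C_3&C_3C_4&\theta_{23}\\
C_5&C_2C_3&\theta_{12}&C_2C_4&\theta_{13}&\theta_{14}&C_3C_3&\theta_{22}&\theta_{23}
\end{array}
\]
In particular, for $i=1,2$,
\begin{equation}\label{eq:dual}
\eps(N_i(S))=4+\beta(N_{3-i}(S)).
\end{equation}
\end{lemma}

\begin{proof}
A state has even degrees, at most seven edges, and no $K_{2,3}$ minor. Going through the degree sequences gives the following graphs of rank at least three.
\[
\begin{array}{c|l|l}
\text{rank}&\text{graphs}&\text{determinants}\\\hline
6&C_7&7\\
5&C_6,\ C_2C_5,\ C_3C_4&6,\ 10,\ 12\\
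4&C_5,\ C_2C_4,\ C_3C_3,\ C_2C_2C_3,\ \theta_{14},\ \theta_{23}&5,\ 8,\ 9,\ 12,\ 13,\ 17\\
3&C_4,\ C_2C_3,\ C_2C_2C_2,\ \theta_{13},\ \theta_{22},\ \theta_{11}C_3,\ \theta_{12}C_2,\ Q&4,\ 6,\ 8,\ 10,\ 12,\ 12,\ 14,\ 20
\end{array}
\]
Here $Q$ is a doubled triangle with one edge subdivided. In rank two the determinant is at most $15$, and it equals $7$ only for $\theta_{12}$.

An even lattice of rank four or five has determinant at least four. So the listed lattices of rank at least four have no proper even overlattices, and are primitive in $E_8$. One of the two states has rank at least four. The determinant of the other is therefore a square multiple of its determinant, and the list shows that the two determinants are equal. Thus the two lattices are orthogonal complements.

Matching ranks and determinants leaves the nine stated pairs, together with $\{C_2C_2C_3,C_2C_2C_3\}$ and $\{C_3C_4,\theta_{11}C_3\}$. In those two pairs, both discriminant forms have the $3$-part of $A_2$. Complements in a unimodular lattice have opposite discriminant forms, and $-1$ is not a square modulo $3$. So those two pairs do not occur.
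\end{proof}

\subsection{The classification}\label{sec:classify}
Let $\overline N_i$ be the state in which all of $\Gamma_i$ is contracted. Call an edge of $N_i$ \emph{soft} if this contraction turns it into a loop.

\begin{lemma}\label{lem:types}
Each $N_i$ has at most one soft edge, and each $H_i$ has one of the following forms.
\begin{enumerate}
\item[(I)] $N_i$ is a cycle and $\Gamma_i=J_i\cup D_i$, where $J_i$ is a set of parallel spokes whose foot is an interior vertex of the rim of $N_i$.
\item[(II)] $N_i$ is a union of two cycles and $\Gamma_i=J_i\cup D_i$, where $J_i$ is the rim path between them.
\item[(III)] $N_i$ is a cycle, and $\Gamma_i$ consists of two nonempty sets of parallel spokes, whose feet are adjacent interior vertices of the rim of $N_i$.
\end{enumerate}
In {\rm(I)} and {\rm(II)} the set $J_i$ may be empty. If there is no soft edge, then $D_i$ is empty. Otherwise the soft edge is an outermost spoke of $N_i$, and $D_i$ is a two-terminal network in parallel with it.
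\end{lemma}

\begin{proof}
The graph $N_i$ contains an even number of spokes $s_1,s_2,\dots$, listed along the rim. It is the union of the cycles through $s_1,s_2$, through $s_3,s_4$, and so on. No graph in Lemma \ref{lem:table} has three edge-disjoint cycles, so there are one or two.

If there is one, then every rim vertex of $N_i$ that meets $\Gamma_i$ is joined to $o$ in $\Gamma_i$. So $\overline N_i$ is a one-point union of cycles, and $\beta(\overline N_i)\le2$ by the table. If there are two, then $\beta(N_i)\ge2$ and $\beta(\overline N_i)\le3$. Either way $\beta(\overline N_i)-\beta(N_i)\le1$. By \eqref{eq:dual}, this difference is the number of soft edges of $N_{3-i}$.

Suppose that $N_i$ is one cycle. The vertex $o$ and the rim vertices meeting $\Gamma_i$ cut it into arcs. At most two arcs have length greater than one, and at most one has length one. So these rim vertices are either two adjacent interior vertices, or at most one interior vertex together with at most one end vertex. This gives (III) or (I).

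Suppose that $N_i$ is two cycles, and let $J_i$ be the rim path between the feet of $s_2$ and $s_3$. This path is not joined to $o$ in $\Gamma_i$, since otherwise $s_2$ and $s_3$ would both be soft. Contracting it turns $N_i$ into some $\theta_{bc}$. The rest of $\Gamma_i$ can only identify $o$ with interior vertices of the two outer paths, and each such identification splits off a cycle. By the table, that cycle must be a loop. So there is at most one identification, at the foot of $s_1$ or $s_4$. This gives (II).
\end{proof}

For $j\in\{2,3\}$ and nonzero integers $m,n$, put
\[
Y_j(m,n)=M\Bigl(\frac1j,\ \frac{1}{6-j+1/m},\ -1-n\Bigr).
\]

\begin{proposition}\label{prop:classify}
Either $Y(H_1)\cong Y(H_2)\cong\pm L(29,8)$, or $Y(H_1)\cong Y_j(m,n)$ and $Y(H_2)\cong Y_j(n,m)$ for some $j,m,n$.
\end{proposition}

\begin{proof}
We first compare $\Gamma_1$ with $\Gamma_2$. If $e,e'$ are parallel in $\Gamma_2$, then one of $e\pm e'$ is orthogonal to $F_2$. It lies in $F_1$, so $\{e,e'\}$ is a cut of $H_1$. If $e,e'$ meet at a vertex of degree two in $H_2$, then one of $e\pm e'$ lies in $F_2$, so $e,e'$ are parallel in $H_1$. The same holds with the indices exchanged.

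Say that $e$ \emph{affects} a function of $S$ if adding $e$ to some $S$ changes its value. In forms (I) and (II), the edges affecting $\beta(N_i(S))$ are exactly those of $J_i$. The edges affecting $\eps(N_i(S))$ are exactly those of $D_i$, because each of them lies on a path in $D_i$ between the ends of the soft edge. In form (III), every edge of $\Gamma_i$ affects both. By \eqref{eq:dual}, either both graphs have form (III), or neither does and
\[
D_1=J_2,\qquad D_2=J_1 .
\]

Suppose that both have form (III). No two edges of $\Gamma_i$ form a cut, so no two edges of $\Gamma_{3-i}$ are parallel. Also $\beta(\overline N_{3-i})=2$, so $N_i$ is a hexagon. Thus each $H_i$ is a hexagon with two chords, whose bounded faces have lengths $3,3,4$ in this order or its reverse. Since $3-1/(3-1/4)=29/11$ and $8\cdot11\equiv1\pmod{29}$, we obtain the first alternative.

From now on both graphs have form (I) or (II). The set $J_i$ divides $N_i$ into two \emph{sides}. In form (I) they are the two arcs from $o$ to the foot of $J_i$, and in form (II) they are the two cycles. If $H_i$ has form (I) with $J_i$ empty, call it \emph{free}; we may then divide the cycle as we like. We claim that there is $j\in\{2,3\}$ such that each $N_i$ has a side with $j$ edges and no soft edge.

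If $H_2$ is free, then $N_1$ has five edges and none is soft. So $H_1$ is free or has sides of lengths $2$ and $3$, and $j=2$ works. The case where $H_1$ is free is the same.

Suppose that neither is free. Since $J_1$ and $J_2$ are disjoint, we can choose $S$ so that both states have $\beta\ge2$. The sides of $C_aC_b$ have lengths $a,b$, and those of $\theta_{bc}$ have lengths $b+1,c+1$. By the last six columns of the table, the shorter sides of the two states have the same length $j\in\{2,3\}$. The claim can then fail only if some $N_i$, say $N_1$, has a soft edge on one side and at least four edges on the other. The side with the soft edge has at least three edges, so the lengths are $3$ and $4$. Changing $S$ within $D_1=J_2$ would then switch the shorter side of $N_1(S)$ between lengths $3$ and $2$. It would not change the side lengths of $N_2(S)$, and by \eqref{eq:dual} both states would keep $\beta\ge2$. This contradicts the table, and proves the claim.

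Put $n=-(|J_1|+1)$ if $H_1$ has form (I), and $n=|J_1|+1$ if it has form (II). Define $m$ from $H_2$ in the same way. Let $\varrho$ be the total resistance along the other side of $N_1$, with $D_1$ included. We show that $\varrho=6-j+1/m$.
\begin{itemize}
\item If $H_2$ has form (I), then any two edges of $D_1$ form a cut, so $D_1$ is a path. By \eqref{eq:dual}, $N_1$ has five edges that are not soft. Hence $\varrho=5-j+|J_2|/(|J_2|+1)$.
\item If $H_2$ has form (II), then the edges of $D_1$ are all parallel to the soft edge. By \eqref{eq:dual}, $N_1$ has seven edges. Hence $\varrho=6-j+1/(|J_2|+1)$.
\end{itemize}
In form (I), the graph $H_1$ consists of three rational networks in parallel, of conductances $1/j$, $1/\varrho$ and $-1-n$. In form (II), it consists of three rational networks in a cycle, of resistances $1-1/j$, $1-1/\varrho$ and $n-1$. Both give $Y(H_1)\cong Y_j(m,n)$. By symmetry, $Y(H_2)\cong Y_j(n,m)$.
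\end{proof}

\subsection{Constructing the surgeries}\label{sec:construct}
The examples are modeled on the closed three-braids $\Delta^{\pm2}\gamma$ with $\gamma$ alternating, whose branched covers Baldwin showed to be L-spaces \cite{Baldwin}. Those with $m=-1$ give the classical pairs obtained from the Whitehead link. Manifolds with several lens space fillings are studied in \cite{BDH}, and we do not claim that every example below is new.

\begin{proposition}\label{prop:construct}
The manifolds $Y_j(m,n)$ and $-Y_j(n,m)$ are related by $\pm1$ surgery on a null-homologous knot. So are $L(29,8)$ and $-L(29,8)$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a tangle with three ends at the top and three at the bottom, and let $\Delta=\sigma_2\sigma_1\sigma_2$. The axis of the closure bounds a disk that meets the link three times. This disk lifts to a once-punctured torus, and $\Delta^4$ lifts to the Dehn twist about its boundary. So the branched covers of the closures of $\Delta^2\gamma$ and $\Delta^{-2}\gamma$ differ by $\pm1$ surgery on a null-homologous knot.

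Color the diagram, and choose the handedness of the generators, so that $\sigma_2$ is a positive edge on a circle around the axis and $\sigma_1$ is a negative edge from that circle to a central vertex. For rational $r$, let $\sigma_i^r$ denote the corresponding rational tangle. Rational tangles are invariant under rotation by $\pi$ about the coordinate axes, so $\Delta\sigma_1^r=\sigma_2^r\Delta$. The closure of $\sigma_2^a\sigma_1\sigma_2^b\sigma_1^h$, for $h=1,2$, has cover $M(1/a,1/b,-h/(h+1))$.

For $j=2$, take $\gamma=\sigma_2^r\sigma_1^{-s}$ with $r=2+1/m$ and $s=2+1/n$. Then
\[
\Delta^2\gamma=\sigma_2^r\Delta\sigma_2^{-s}\Delta=\sigma_2^{r+1}\sigma_1\sigma_2^{2-s}\sigma_1\sigma_2 .
\]
The cover is $M(1/(4+1/m),-n,-1/2)=Y_2(m,n)$.

For $j=3$, take $\gamma=\sigma_2^r\sigma_1^{-s}\sigma_2\sigma_1^{-1}$ with $r=1+1/m$ and $s=1+1/n$. Since $\Delta\sigma_2\sigma_1^{-1}=\sigma_1^2\sigma_2$,
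\[
\Delta^2\gamma=\sigma_2^r\Delta\sigma_2^{-s}\Delta\sigma_2\sigma_1^{-1}=\sigma_2^{r+1}\sigma_1\sigma_2^{1-s}\sigma_1^2\sigma_2 .
\]
The cover is $M(1/(3+1/m),-n,-2/3)=Y_3(m,n)$.

The reflection that exchanges the first and third strands exchanges $\sigma_2^r$ with $\sigma_1^{-r}$, and $\Delta$ with $\Delta^{-1}$. Up to cyclic permutation and reversal of the word, it takes each $\gamma$ above to the same word with $m$ and $n$ exchanged. So the closure of $\Delta^{-2}\gamma$ has cover $-Y_j(n,m)$.

For the last pair, let $\tau$ be the four-crossing tangle whose graph consists of an edge $uv$ of the circle, and a vertex $t$ joined to $u$, to $v$ and to the central vertex. All four edges are positive. This graph is its own planar dual, so the reflection preserves $\tau$. Take $\gamma=\tau\sigma_1^{-1}\sigma_2$. From $\Delta^2=(\sigma_1\sigma_2^2)^2$, the closure of $\Delta^2\gamma$ is that of $\tau\sigma_2^2\sigma_1\sigma_2^3$. The reflection of the closure of $\Delta^{-2}\gamma$ is the closure of $\tau\sigma_2^3\sigma_1\sigma_2^2$. In both graphs the central vertex has just two edges, of opposite signs. Cancelling them leaves the hexagon with two chords from the proof of Proposition \ref{prop:classify}. So the two covers are $\pm L(29,8)$ and $\mp L(29,8)$.
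\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:null}, it is enough to prove the last sentence of the theorem. A $-1$ surgery from $Y$ to $Y'$ is a $+1$ surgery from $Y'$ to $Y$. So by Propositions \ref{prop:classify} and \ref{prop:construct}, the pairs in question are $\{\pm L(29,8)\}$ and the pairs $\{-Y_j(m,n),Y_j(n,m)\}$. This set is closed under reversing both orientations, since the surgery relation is.

It remains to identify $Y_j(m,n)$. Put
\[
a=(6-j)m+1,\qquad b=(6-j)n+1,\qquad c=m-(n+1)a,\qquad p=\frac{ab+1}{4-j},
\]
where $p$ may be negative. Then $jc+a=-p$. The manifold $Y_j(m,n)$ comes from a path of $j$ edges in parallel with a network of conductance $c/a$. Measured across one edge of the path, the whole graph has conductance
\[
1+\frac{1}{j-1+a/c}=\frac{p}{p+c}.
\]
Since $jbc\equiv-ab\equiv1\pmod p$, we get $Y_j(m,n)\cong L(p,c)\cong L(p,jb)$.

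With $x=-b$ and $y=a$, the pair is $\{L(p,jx),L(p,jy)\}$, where
\[
xy=1-(4-j)p,\qquad xy\equiv-1\pmod{6-j}.
\]
If $p<0$, replace $(p,x,y)$ by $(-p,-x,-y)$. This gives (1) for $j=2$ and (2) for $j=3$.

Conversely, in (1) and (2) one of $x,y$ is $1$ modulo $6-j$ and the other is $-1$. So, up to order and reversal of both orientations, the pair arises from some integers $m,n$. These are nonzero, because if $x$ or $y$ is $\pm1$ then $x\equiv y\pmod p$ and the two lens spaces coincide.
\end{proof}

\section{Band surgery and chirally cosmetic bandings}\label{sec:band}

\subsection{Chirally cosmetic surgeries}

\begin{proof}[Proof of Corollary \ref{cor:chirallens}]
If $q^2\equiv-1\pmod p$, then $L(p,q)\cong-L(p,q)$, and $+1$ surgery on an unknot will do. The other examples come from Theorem \ref{thm:main}, taking $y=-x$ in (1) and (2).

Conversely, suppose that a pair from (1) or (2) has $L(p,jx)\cong-L(p,jy)$, with $p>1$. Then $x+y\equiv0$ or $j^2xy\equiv-1\pmod p$. In the first case $x+y$ is divisible by both of the coprime numbers $p$ and $6-j$. But
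\[
|x+y|\le|xy|+1\le(4-j)p+2<(6-j)p,
\]
so $y=-x$ and $(4-j)p=x^2+1$.

In the second case $p$ divides $j^2+1$, so $p\in\{2,5,10\}$. The only chiral lens spaces of these orders are $\pm L(5,1)$ and $\pm L(10,1)$. The former are on our list, with $x=\pm3$. The latter do not occur in Theorem \ref{thm:main}, because $p=10$ forces $j=3$ and $xy=11$.
\end{proof}

\subsection{Band surgery}

\begin{proof}[Proof of Corollary \ref{cor:bands}]
If the two knots are equal, a trivial half-twisted band relates them. Otherwise, use the construction with $j=2$ in Proposition \ref{prop:construct}. Let $F$ be $\R^2/\Z^2$ with a small open disk about the origin removed. The lift of $\Delta^2$ is freely isotopic to $-\mathrm{id}$. So the exterior of the surgery knot is obtained from
\[
M_0=(F\times\R)\big/\bigl((u,t)\sim(-u,t+1)\bigr)
\]
by Dehn surgery on the curves $\ell_1=\{u_2=\frac12,\ t=0\}$ and $\ell_2=\{u_1=\frac12,\ t=\frac12\}$.

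The map $\iota(u_1,u_2,t)=(-u_1,u_2,-t)$ is an orientation-preserving involution of $M_0$. It acts on the page $t=0$ by $(-u_1,u_2)$ and on the page $t=\frac12$ by $(u_1,-u_2)$. So it strongly inverts $\ell_1$ and $\ell_2$, and it acts by $-1$ on $H_1(\partial M_0)$. It therefore extends over all Dehn fillings of the exterior of $\ell_1\cup\ell_2$. The first homology of that exterior is generated by its boundary, so $\iota$ acts by $-1$ on the fundamental group $\Z/p$ of each of our two lens spaces.

Since $\iota$ has fixed points and $p$ is odd, both quotients are simply connected, and hence are $S^3$. The branch sets are $S(p,2x)$ and $S(p,2y)$, because a lens space is the branched double cover of only one link \cite{HR}. The two fillings are at distance one, so the branch sets differ by a band surgery.

For $p=\frac12(x^2+1)$ we may take $y=-x$, and the banding is chirally cosmetic. The knot is chiral when $x\ge3$, since $(2x)^2\equiv-4\not\equiv-1\pmod p$.

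Corollary \ref{cor:chirallens} bounds the count from above by a constant times $\sqrt N$. For the lower bound, suppose that $x$ is odd and $\frac12(x^2+1)$ is not square-free. Then $r^2\mid x^2+1$ for some prime $r\le x$ with $r\equiv1\pmod4$. Each such prime excludes two residues modulo $r^2$. Since $\sum 2/r^2<\frac12$ and the primes have density zero, a positive proportion of odd $x$ give a square-free determinant.
\end{proof}

The number of all two-bridge knots of square-free determinant at most $N$ has order $N^2$. So within this class, Corollary \ref{cor:bands} measures the scarcity of chirally cosmetic bandings that Moore and Vazquez observed experimentally.

For distinct two-bridge knots of the same square-free determinant, a band surgery exists for the pairs in (1) of Theorem \ref{thm:main}, and does not exist for any pair outside (1)--(3). Our construction for (2) and (3) gives a twist on three strands, and no band.

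\begin{question}\label{q}
Is any pair that occurs in {\rm(2)} or {\rm(3)} of Theorem \ref{thm:main}, but not in {\rm(1)}, realized by a band surgery? In particular, does $8_{13}=S(29,8)$ admit a chirally cosmetic banding?
\end{question}

\end{document}
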